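\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\E}[1]{\left\langle {#1} \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Edge universality for quantum marginals\\ and branching multiplicities}
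\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $U(n)$ act on $\C^M$ by any polynomial representation of bounded
degree. Project a random Hermitian $M\times M$ matrix with a given
spectrum to the Lie algebra of $U(n)$, or restrict an irreducible
representation of $U(M)$ to $U(n)$ and pick a random component. Under an
explicit nondegeneracy condition, we prove that the largest eigenvalues,
respectively the first rows, converge to the Airy ensemble. This covers
partial traces, bosonic and fermionic marginals, and the measures defined
by plethysm and Kronecker coefficients. The edges of the different
marginals of a multipartite system become independent.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\subsubsection{}

Let $\af_1>\af_2>\dots$ be the Airy ensemble, the limit of the GUE at the
edge of its spectrum. In \cite{O}, Okounkov computed the averages
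\begin{equation}\label{defH}
\HH(x_1,\dots,x_m)=\E{\prod_{i=1}^m\sum_{\ell} e^{x_i\af_\ell}}\,,\quad x_i>0\,,
\end{equation}
and showed that their connected parts are, up to normalization, the
$m$-point functions for the intersection numbers on the moduli spaces of
curves. The same averages describe the first rows of a Plancherel random
partition \cite{rp}. This raises the question of how large a class of
matrix and representation-theoretic problems they govern. Here we show that
the class includes restriction from one unitary group to another along any
polynomial representation of bounded degree.

\subsubsection{}

A homomorphism $\pi\colon U(n)\to U(M)$ poses two problems, the first being
the classical limit of the second \cite{H}. One is to find the spectrum of
the projection of a coadjoint orbit of $U(M)$. The other is to decompose an
irreducible representation of $U(M)$ under $U(n)$.

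For $\C^M=\C^n\otimes\C^k$, the projection is the partial trace. This is
the quantum marginal problem \cite{Kl}, and its multiplicities are built from
Kronecker coefficients. Symmetric and exterior powers of $\C^n$ give the
one-particle density matrices of bosons and fermions, and the
multiplicities are plethysm coefficients.

\subsubsection{}

Exact descriptions of the marginal distributions in finite dimension are
given in \cite{CDKW,CM}. The limiting spectral measure of a partial trace
can be found in \cite{ANV}, and a Gaussian approximation for a very large
traced-out factor in \cite{MM}.

Results at the edge are available in the determinantal cases. These are
the marginals of a pure state, which reduce to the Wishart ensemble
\cite{NMV}, and the standard embedding $U(n)\subset U(M)$, see \cite{P,DM}.
The work closest to ours concerns a different restriction problem, from a
product of unitary groups to the diagonal. There Ahn \cite{A} obtained the
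Airy limit for sums and tensor products with sufficiently many terms and for
certain sums of two matrices, and Ji and Park \cite{JP} proved the
Tracy--Widom law for sums of two matrices under mild assumptions. We know
of no earlier edge limit theorem for the marginal of a matrix with a general
fixed spectrum when the traced-out factor is, say, $\C^2$ or $\C^n$.

\subsubsection{}

We extract exponential moments by Ahn's contour integral formula, which
adapts an idea of Borodin and Corwin \cite{BC}. The determinantal structure
of its integrand also appears in \cite{A}, and the saddle point we use is that
of \cite{GM,GP}.

Two further ideas are needed. First, only a Taylor polynomial of degree
$o(n)$ of the spherical integral is visible at the edge. We may therefore
replace this integral by the contribution of one saddle point and continue
that contribution analytically, without asking whether it remains dominant.
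Second, what is left after removing the leading exponential is a
$\tau$-function. The higher Fay identities, which in \cite{O} lead to the
KdV equations, bound it uniformly in the number of its arguments. This matters
because that number grows with $n$ for most $\pi$.

The results are limited to the outer edge, and to representations of
bounded degree satisfying \eqref{reg} below. Okounkov's formula enters as
an input, and we prove nothing new about the intersection numbers
themselves.

\subsection{The edge of a restriction}

\subsubsection{The two models}

Fix $d$. For every $n$, let $\pi$ be a nontrivial representation of $U(n)$
which is a direct sum, with arbitrary multiplicities, of irreducible
constituents of $(\C^n)^{\otimes j}$, $0\le j\le d$. The dependence on $n$
will usually be suppressed. Let $M=\dim\pi$, let $m_l$ be the
multiplicity of the eigenvalue $l$ of $d\pi(E_{11})$, and set
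$$
I=\sum_{l=1}^d l^2m_l\,,\qquad T=\frac{MI}{n}\,.
$$
For example, $\pi=\C^n\otimes\C^k$ has $I=k$ and $T=k^2$.

In the \emph{classical model}, $X$ is uniformly distributed on the
Hermitian $M\times M$ matrices with a given spectrum $a=(a_1,\dots,a_M)$.
Its projection $X^\pi$ is the Hermitian $n\times n$ matrix defined by
$$
\tr X^\pi\,\Theta=\tr X\,d\pi(\Theta)\quad\text{for all }\Theta\,.
$$
We denote its eigenvalues by $c_1\ge\dots\ge c_n$ and put $\hbar=0$.

In the \emph{quantum model}, we are given an irreducible representation
$V_\lambda$ of $U(M)$ and a scaling parameter $\hbar>0$. A highest weight
$\nu$ of $U(n)$ is chosen with probability
$$
\frac{[\pi^*V_\lambda:V_\nu]\,\dim V_\nu}{\dim V_\lambda}\,.
$$
With $\rho_n=\left(\frac{n-1}2,\dots,\frac{1-n}2\right)$, we put
$$
a=\frac\hbar M\,(\lambda+\rho_M)\,,\qquad c=\frac\hbar M\,(\nu+\rho_n)\,.
$$

\subsubsection{The function $Z$}

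In both models, set
$$
\mu=\frac1M\sum_{k}\delta_{a_k}\,,\qquad G(x)=\int\frac{\mu(dy)}{x-y}\,,
\qquad q(u)=\frac\hbar2\coth\frac{\hbar u}2\,,
$$
with $q(u)=1/u$ for $\hbar=0$. Let $K\colon(0,\infty)\to(\max a_k,\infty)$
be the inverse of $G$. The difference $K-q$ is the $R$-transform of $\mu$
or, for $\hbar>0$, a form of its quantized version from \cite{BG}. The
position of the edge will be a critical value of
\begin{equation}\label{defZ}
Z(u)=\frac nM\,q(u)+\sum_{l=1}^d l\,m_l\,\big(K(lu)-q(lu)\big)\,.
\end{equation}

\subsubsection{Assumptions}\label{assume}

We assume that all $a_k$ lie in a fixed interval $[\alpha,\beta]$ and that
$$
\mu\to\mu_\infty\ \text{weakly},\qquad \hbar\to\hbar_\infty\ge0\,,\qquad
T\to T_\infty\in[1,\infty]\,,
$$
as $n\to\infty$. Define $G_\infty$ and $q_\infty$ from these limits.

In the quantum model the $a_k$ are at least $\hbar/M$ apart. Thus, if
$\hbar_\infty>0$, the measure $\mu_\infty$ has density at most
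$1/\hbar_\infty$. In all cases
\begin{equation}\label{strip}
|\Im \hbar_\infty G_\infty(x)|<\pi\,,\quad x\notin[\alpha,\beta]\,.
\end{equation}
It follows that $F=q_\infty\circ G_\infty$ maps the upper half-plane to
itself. It is real and analytic on $\R\setminus[\alpha,\beta]$, so its
Nevanlinna representation reads
\begin{equation}\label{defF}
F(x)=x-\int y\,\mu_\infty(dy)-\int\frac{\sigma(dy)}{x-y}\,,
\end{equation}
where $\sigma$ is a nonnegative measure on $[\alpha,\beta]$. Expansion at
infinity gives its mass
$|\sigma|=\operatorname{Var}\mu_\infty-\hbar_\infty^2/12$. Our nondegeneracy
condition is
\begin{equation}\label{reg}
(T_\infty-1)\int\frac{\sigma(dy)}{(\beta-y)^2}>1\,,
\end{equation}
with the convention $0\cdot\infty=0$. For $T_\infty=\infty$, it says only that
$\sigma\ne0$.

\subsubsection{Main results}

\begin{theorem}\label{t1}
Under the assumptions of Section \ref{assume}, including \eqref{reg}, the
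function $Z$ has for large $n$ a smallest positive critical point $u_*$, and
$Z''(u_*)>0$. In both models,
\begin{equation}\label{main}
\left(\frac{2M^2}{Z''(u_*)}\right)^{1/3}\big(c_\ell-Z(u_*)\big)\,,\quad
\ell=1,2,\dots\,,
\end{equation}
converges to the Airy ensemble $(\af_1,\af_2,\dots)$ in the sense of
finite-dimensional distributions.
\end{theorem}

Now fix $r\ge2$ and let $U(n)^r$ act on $(\C^n)^{\otimes r}$, so that
$M=n^r$. A matrix $X$ has $r$ marginals, and an irreducible component of
$V_\lambda$, chosen as above, is labeled by $r$ highest weights. Either way
we get random vectors $c^1,\dots,c^r$. Each is distributed as in Theorem
\ref{t1} for $\pi=\C^n\otimes\C^{M/n}$.

\begin{theorem}\label{t2}
Under the same assumptions, the vectors $c^1,\dots,c^r$, rescaled as in
\eqref{main}, converge jointly to $r$ independent Airy ensembles.
\end{theorem}

For $r=2$ and a partition $\lambda$, the quantum model in Theorem \ref{t2}
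is the measure
$$
\operatorname{Prob}(\nu^1,\nu^2)=g(\lambda,\nu^1,\nu^2)\,
\frac{\dim V_{\nu^1}\,\dim V_{\nu^2}}{\dim V_\lambda}\,,
$$
where $g$ is the Kronecker coefficient.

\section{A criterion for the Airy limit}

\subsection{}

Below, $C$ and $\delta$ denote positive constants independent of $n$. We
write $\E{\,\cdot\,}$ for the expectation. The spherical integral is
$$
\cB_y(\theta)=\int_{U(n)}
\exp\tr\big(\operatorname{diag}(\theta)\,g\operatorname{diag}(y)\,g^{-1}\big)\,dg\,,
$$
where $n$ is the common length of $y$ and $\theta$.

A \emph{lift} of a symmetric power series in $\theta_1,\dots,\theta_n$ is
any formal series in the power sums $p_1,p_2,\dots$ which specializes to it.
An \emph{alphabet} is a finite linear combination $\xi=\sum k_\nu[w_\nu]$ of
letters $w_\nu$. We evaluate lifts on alphabets by the rule
$p_j(\xi)=\sum k_\nu w_\nu^j$. More generally, for a function $g$ with
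$g(0)=0$ and a number $t$, we write
$$
g(\xi)=\sum k_\nu\,g(w_\nu)\,,\qquad t\circ\xi=\sum k_\nu[t w_\nu]\,.
$$

\begin{definition}
Set $N=2\lceil n^{3/4}\rceil$. For two power series in a fixed number of
variables, we write $f\approx g$ if all coefficients of $f-g$ of degree at
most $N$ are uniformly $O(e^{-\delta n})$.
\end{definition}

This relation survives multiplication by any series whose coefficients of
degree at most $N$ are $n^{O(N)}=e^{o(n)}$.

\subsection{}

Let $y^1,\dots,y^r$ be random vectors in $\R^n$ with nonincreasing
coordinates, bounded for each $n$. Let $\Phi$ be a lift, in each group of
variables, of
$$
\E{\prod_{\kappa=1}^r\cB_{y^\kappa}(n\theta^\kappa)}\,.
$$
Given $m$ and a coloring $\kappa\colon\{1,\dots,m\}\to\{1,\dots,r\}$, we
evaluate $\Phi$ on the alphabets
\begin{equation}\label{xi}
\xi^\kappa=\sum_{\kappa(i)=\kappa}\big([u_i]-[v_i]\big)\,.
\end{equation}
The result is a formal series $\Phi(u,v)$ in $2m$ variables.

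\begin{proposition}\label{crit}
Let $U\ni0$ be a domain and let $h_n$ be holomorphic functions on $U$, real
on the real axis, which converge uniformly to $h$. Put $z_n=1/v+h_n'$ and
$z=1/v+h'$. Assume the following.
\begin{enumerate}
\item[\rm(i)] For every $m$ and every coloring, we have for large $n$
\begin{equation}\label{hyp}
\Phi(u,v)\approx\exp\Big(n\sum_i\big(h_n(u_i)-h_n(v_i)\big)\Big)\,\Psi_n(u,v)\,,
\end{equation}
where the $\Psi_n$ are holomorphic and uniformly bounded on $U^{2m}$, and
$\Psi_n(v,v)=1$.
\item[\rm(ii)] There is $v_*>0$ with $z'(v_*)=0$ and $z''(v_*)>0$. There is
a smooth positively oriented Jordan curve $\gamma$ around $0$, contained in $U$
with its interior, which passes through $v_*$ vertically upward and satisfies
$\Re z<z(v_*)$ at all its other points.
\end{enumerate}
Let $v_n^*\to v_*$ be the nearby critical point of $z_n$, and put
$E_n=z_n(v_n^*)$ and $s_n=(z_n''(v_n^*)/2)^{1/3}$. Then the $r$ sequences
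$n^{2/3}(y^\kappa_\ell-E_n)/s_n$ converge to independent Airy ensembles.
\end{proposition}

This is a variant of the criterion in \cite{A}. The difference is that
\eqref{hyp} involves only Taylor coefficients at the origin. The rest of the
section is its proof.

\subsection{}

Consider the moments
$$
\cM(t)=\E{\prod_{i=1}^m\sum_\ell \exp\big(nt_i\,y^{\kappa(i)}_\ell\big)}\,.
$$
For a function $W(u,v)$ holomorphic near the origin and for small $t$, define
\begin{equation}\label{defI}
\cI[W](t)=\oint\!\cdots\!\oint W(v+t,v)\,
\prod_\kappa\det\left[\frac1{v_i+t_i-v_j}\right]
\prod_i\left(1+\frac{t_i}{v_i}\right)^{\!n}\frac{dv_i}{2\pi\mathrm i}\,.
\end{equation}
The $\kappa$th determinant is over the indices $i,j$ of color $\kappa$. The
contours are fixed small circles around $0$ with $|v_1|<\dots<|v_m|$. The
function $t_1\cdots t_m\,\cI[W]$ is holomorphic near $t=0$. If $W$ is
homogeneous, rescaling the contours shows that $\cI[W]$ is homogeneous of
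the same degree.

\begin{lemma}[Ahn {\cite[Section 1.4]{A}}]\label{mom}
We have $\cM=\cI[\Phi]$, degree by degree.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Vandermonde determinant and
$\DD_t=\Delta^{-1}\circ\sum_\ell e^{t\,\partial/\partial\theta_\ell}\circ\Delta$.
By the Harish-Chandra formula, $\cB_y(n\theta)$ is an eigenfunction of
$\DD_t$ with eigenvalue $\sum_\ell e^{nty_\ell}$. Hence $\cM$ is obtained by
applying each $\DD_{t_i}$ to $\Phi$ in the variables $\theta^{\kappa(i)}$ and
setting $\theta=0$. These operators preserve the total degree in
$(\theta,t)$.

For a polynomial $P$ in the power sums and a nonvanishing holomorphic function
$\phi$, the residue theorem gives
\begin{multline*}
\DD_t\Big(P(\theta)\prod_\ell\phi(\theta_\ell)\Big)=
\prod_\ell\phi(\theta_\ell)\,\times\\
\oint P\big(\theta+[v+t]-[v]\big)\,\frac{\phi(v+t)}{\phi(v)}\,
\prod_\ell\frac{v+t-\theta_\ell}{v-\theta_\ell}\,\frac{dv}{2\pi\mathrm i\,t}\,.
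\end{multline*}
The integrand is again a polynomial times a product over $\ell$, so we can
iterate with smaller and smaller circles. Each pair $i<j$ of the same color
produces the factor
$$
\frac{(u_i-u_j)(v_i-v_j)}{(u_i-v_j)(v_i-u_j)}\,,\qquad u=v+t\,.
$$
Together with $\prod t_i^{-1}$, these factors form the Cauchy determinants in
\eqref{defI}.
\end{proof}

\subsection{}

Let $\wh\cM$ be the result of applying $\cI$ to the right-hand side of
\eqref{hyp}. On a fixed small polydisc we have
\begin{equation}\label{growth}
|t_1\cdots t_m\,\wh\cM(t)|\le Ce^{Cn|t|}\,.
\end{equation}
Moreover, the coefficients of $t_1\cdots t_m(\cM-\wh\cM)$ of degree at most
$N+m$ are $O(e^{-\delta n})$. To see this, apply $\cI$ to the part of degree
at most $N$ of the difference of the two sides of \eqref{hyp}, and use Lemma
\ref{mom} and the Cauchy estimate on $|t_i|=1/n$.

Take $m=1$ and extract the coefficient of $t^{N+1}$, using \eqref{growth} on
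$|t|=N/n$. Since $N$ is even, we find that
$Y=\max_{\kappa,\ell}|y^\kappa_\ell|$ satisfies $\E{Y^N}\le L_0^N$ for a
constant $L_0$. With $L=eL_0$, it follows that
\begin{equation}\label{tail}
\E{Y^j\,\mathbf 1_{Y>L}}\le L^je^{-N}\,,\quad 0\le j\le N\,.
\end{equation}
In particular, $Y\le L$ with probability tending to $1$. Let $\cM_L$ be defined
like $\cM$, with $\mathbf 1_{Y\le L}$ inserted in the expectation.

Fix $x_1,\dots,x_m>0$ and put
$$
t_i=\eta_nx_i\,,\qquad \eta_n=n^{-1/3}/s_n\,.
$$
Both $t_1\cdots t_m\cM_L$ and $t_1\cdots t_m\wh\cM$ are bounded by
$e^{Cn^{2/3}}$ at the points $wt$ with $|w|\le e$. At the point $t$, they
therefore differ from their Taylor polynomials of degree $N+m$ by at most
$e^{Cn^{2/3}-N}$. By \eqref{tail}, the Taylor polynomial of $\cM-\cM_L$ of
degree $N$ is at most $n^m\exp(nL\sum t_i-N)$ in absolute value. As
$n^{2/3}\ll N\ll n$, we conclude that
\begin{equation}\label{compare}
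e^{-nE_n\sum t_i}\,\big(\cM_L(t)-\wh\cM(t)\big)\to0\,.
\end{equation}

\subsection{}

We now compute the limit of $e^{-nE_n\sum t_i}\wh\cM(t)$. Apart from $\Psi_n$ and
the determinants, its integrand is
\begin{equation}\label{expo}
\prod_i\exp\Big(n\int_{v_i}^{v_i+t_i}\big(z_n(w)-E_n\big)\,dw\Big)\,.
\end{equation}
Put $|x|=\sum x_i$. Translate $\gamma$ by $v_n^*-v_*$, and let $\gamma_i$ be the
parallel curve at distance $2i|x|\eta_n$ outside this translate. Deform the
$i$th circle to $\gamma_i$, in the order $i=m,\dots,1$. The contours stay more
than $\max t_i$ apart, so no pole is crossed.

On the translate of $\gamma$ we have $\Re z_n(w)-E_n\le-\delta|w-v_n^*|^2$. Near
$v_n^*$ this follows from Taylor's formula, because the tangent is vertical and
$z''(v_*)>0$. Elsewhere it follows from (ii) and uniform convergence. Since
$z_n'(w)=O(|w-v_n^*|)$, we get, with a smaller $\delta$,
$$
\Re z_n(w)-E_n\le-\delta|w-v_n^*|^2+C\eta_n^2
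$$
within distance $O(\eta_n)$ of this curve.

Substitute $v_i=v_n^*+\eta_n\zeta_i$. Then \eqref{expo} is at most
$C\exp(-\delta\sum|\zeta_i|^2)$, and the determinants multiplied by the Jacobian
$\eta_n^m$ are bounded. Also $\Psi_n(v+t,v)=1+O(\eta_n)$ by the Cauchy
estimate. For bounded $\zeta$ we have
$n\eta_n\big(z_n(v_n^*+\eta_n\zeta)-E_n\big)\to\zeta^2$. By dominated convergence,
the limit is a product over the colors of integrals of the form
\begin{equation}\label{nested}
\int\det\left[\frac1{\zeta_i+x_i-\zeta_j}\right]
\prod_i\exp\left(\frac{(\zeta_i+x_i)^3-\zeta_i^3}3\right)\frac{d\zeta_i}{2\pi\mathrm i}\,,
\end{equation}
taken upward along the lines $\Re\zeta_i=2i|x|$.

\subsection{}

We recall the formula for \eqref{defH} from Section 2 of \cite{O}. One has
$\HH(x)=\sum_{\varpi}\RR(x_\varpi)$, where $\varpi$ runs over the set partitions
of $\{1,\dots,m\}$ and $x_\varpi$ is the vector of block sums. The function $\RR$
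is the Laplace transform of the Airy correlation function. It is the signed sum
over permutations in which a cycle with variables $x_1,\dots,x_k$ contributes
the factor
$$
\cE(x_1,\dots,x_k)=\int_{\R_{\ge0}^k}\prod_{i=1}^k\Gamma_{x_i}(s_i,s_{i+1})\,ds\,,
\qquad s_{k+1}=s_1\,,
$$
where
$$
\Gamma_x(s,s')=\frac1{2\sqrt{\pi x}}
\exp\left(\frac{x^3}{12}-\frac{s+s'}2\,x-\frac{(s-s')^2}{4x}\right)\,.
$$

\begin{lemma}
The integral \eqref{nested} equals $\HH(x)$.
\end{lemma}

\begin{proof}
Suppose first that all contours are the imaginary axis. Expand the determinant
and write each entry as $\int_0^\infty e^{-s(\zeta_i+x_i-\zeta_j)}ds$. The Gaussian
integral
$$
\int_{\mathrm i\R}\exp\left(\frac{(\zeta+x)^3-\zeta^3}3+s\zeta-s'(\zeta+x)\right)
\frac{d\zeta}{2\pi\mathrm i}=\Gamma_x(s,s')
$$
shows that the result is $\RR(x)$.

In \eqref{nested}, move $\zeta_1,\zeta_2,\dots$ to the imaginary axis one after
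another. When $\zeta_j$ is moved, it crosses exactly one pole
$\zeta_j=\zeta_i+x_i$ for each variable $\zeta_i$ already on the axis. The residue
is the integrand of the same form with $\zeta_j$ deleted and $x_i$ replaced by
$x_i+x_j$. Indeed, the exponentials telescope, and the sign of the residue
cancels the sign of the cofactor. Thus every index either starts a new block or
joins an existing one, and each set partition arises once.
\end{proof}

By \eqref{compare} and the lemma, the Laplace transforms of all joint moment
measures of the rescaled point processes, restricted to the event $Y\le L$,
converge on $\R^m_{>0}$ to those of independent Airy ensembles. By the continuity
theorem for Laplace transforms, these measures converge weakly after
multiplication by the exponential of the sum of the coordinates. Hence all joint
moments of the numbers of points in half-lines $(s,\infty)$ converge.

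For the Airy ensemble these numbers have exponential moments, since the Airy
kernel is of trace class on a half-line. Their joint law is thus determined by its
moments. So the counts converge in distribution, which is equivalent to the joint
convergence of the top points. This proves Proposition \ref{crit}.

\section{The spherical integral as a $\tau$-function}

\subsection{Fay identities}

Say that a series $\tau=\sum_\varkappa\tau_\varkappa\,s_\varkappa$ in Schur
functions is a \emph{$\tau$-function} if $\tau_\emptyset=1$ and, in Frobenius
notation,
\begin{equation}\label{giam}
\tau_{(i_1,\dots,i_k|j_1,\dots,j_k)}=\det\big[\tau_{(i_e|j_{e'})}\big]_{e,e'=1}^k\,.
\end{equation}
These are the KP $\tau$-functions of the big cell of the Sato Grassmannian. The
hook coefficients can be prescribed freely, and
$$
\tau([u]-[v])=1+(u-v)\,A(u,v)\,,\qquad A=\sum\tau_{(i|j)}\,u^i(-v)^j\,.
$$
The higher Fay identities, see \cite{ASV} and \cite[Section 3.3]{O}, state that
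\begin{equation}\label{fay}
\tau\Big(\sum_{i=1}^k[u_i]-[v_i]\Big)\,\det\left[\frac1{u_i-v_j}\right]=
\det\left[\frac{\tau([u_i]-[v_j])}{u_i-v_j}\right]
\end{equation}
for all $k$. Conversely, a series with $\tau_\emptyset=1$ which satisfies
\eqref{fay} agrees on all these alphabets with the $\tau$-function having the same
hook coefficients, and so equals it. It follows that multiplying a $\tau$-function
by the exponential of a linear form in the power sums gives a $\tau$-function.

The standard character expansion provides the lift
\begin{equation}\label{defB}
B=\sum_{\ell(\varkappa)\le M}s_\varkappa(a)\,s_\varkappa
\prod_{(i,j)\in\varkappa}\frac{M}{M+j-i}
\end{equation}
of $\cB_a(M\theta)$. The product factors over the diagonal hooks of $\varkappa$,
the hook $(i|j)$ contributing $d_i^+d_j^-$, where
$$
d^+_i=\frac{M^i}{(M+1)\cdots(M+i)}\,,\qquad d^-_j=\frac{M^j}{(M-1)\cdots(M-j)}\,.
$$
By Giambelli's formula for $s_\varkappa(a)$, the series $B$ is a $\tau$-function.

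\subsection{Continuation of the kernel}

\subsubsection{}

Let $\cD$ be the complement in the Riemann sphere of the closed disc with diameter
$[\alpha,\beta]$. From a finite point of $\cD$, this segment is seen at an angle
less than $\pi/2$. For finite $x,x'\in\cD$, the numbers $(x-y)^{-1}(x'-y)^{-1}$
with $y\in[\alpha,\beta]$ therefore lie in an open half-plane bounded by a line
through $0$, and so do the numbers $(x-y)^{-1}$. Thus $G$ and $G_\infty$ are
univalent on $\cD$.

The domain $\Omega=G_\infty(\cD)$ is simply connected and contains $0$. On any
relatively compact subdomain of $\Omega$, the function $uK(u)$ is holomorphic for
large $n$ and converges as $n\to\infty$. The same holds for
$$
H(u)=\int_0^u\big(K(w)-w^{-1}\big)\,dw\,.
$$
From now on, $\tau$ denotes the $\tau$-function defined by
\begin{equation}\label{deftau}
B(\xi)=e^{MH(\xi)}\,\tau(\xi)\,,
\end{equation}
and $A$ is the generating series of its hook coefficients.

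\begin{proposition}\label{key}
Let $\Omega'\ni0$ be a relatively compact subdomain of $\Omega$. For large $n$
there are uniformly bounded holomorphic functions $\wh A$ on $\Omega'\times\Omega'$
such that the coefficients of $A-\wh A$ of degree less than $N$ are
$O(e^{-\delta M})$.
\end{proposition}

In the proof, $f\sim g$ means that the coefficients of $f-g$ of degree at most $N$
are $O(e^{-\delta M})$. Since $M\ge n$, we have $M^{O(N)}=e^{o(M)}$. In particular,
this relation is preserved by multiplication by $e^{\pm MH}$, as one sees from the
Cauchy estimate on a circle of radius $1/M$.

\subsubsection{}

The first step is to separate the variables. Put $P(x)=\prod_k(1-xa_k)$ and
\begin{align*}
P_k^+(u)&=\sum_{i} d_i^+\,u^i\,[x^i]\,\frac1{(1-xa_k)P(x)}\,,\\
P_k^-(v)&=\sum_{j<M}d_j^-\,v^j\,[y^j]\,\frac{P(y)}{1-ya_k}\,,
\end{align*}
where $[x^i]$ extracts a coefficient.

\begin{lemma}\label{sep}
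In degrees less than $M$, we have
$$
B([u]-[v])=\frac1M\sum_{k=1}^MP_k^+(u)\,P_k^-(v)\,.
$$
\end{lemma}

\begin{proof}
Let $S=\sum s_{(i|j)}(a)\,x^i(-y)^j=\sum S_{ij}x^iy^j$. Then
$W=P(y)/P(x)$ equals $1+(x-y)S$, see \cite[I.3, Example 9]{M}. By \eqref{defB},
the coefficient of $u^iv^j$ in $B([u]-[v])$ is $d_i^+d_j^-/M$ times
$$
M\,\mathbf 1_{i=j=0}+(M+i)\,S_{i-1,j}-(M-j)\,S_{i,j-1}\,.
$$
With $\partial=x^2\partial_x+y^2\partial_y$, the generating series of these numbers
is
$$
MW+(x+y+\partial)S=MW+\frac{\partial W}{x-y}
=W\sum_k\frac1{(1-xa_k)(1-ya_k)}\,.
$$
This is the assertion.
\end{proof}

\subsubsection{}

Consider the phase
$$
\phi(w,u)=w-\int\log(w-uy)\,\mu(dy)\,.
$$
It has the critical point $w(u)=uK(u)$, with $w(0)=1$. For small $u$ the critical
value is $1+H(u)$, as follows by differentiating in $u$.

Let $u$ range over a simply connected, relatively compact subdomain
$\Omega''\subset\Omega$ containing the closure of $\Omega'$. The numbers
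$w(u)-uy$, for $y\in[\alpha,\beta]$, are bounded away from zero uniformly in $n$.
By univalence, so is
$$
\phi_{ww}(w(u),u)=-G'(K(u))/u^2\,,
$$
which equals $1$ at $u=0$. Hence the difference $\phi(w,u)-\phi(w(u),u)$ is well
defined for $w$ near $w(u)$ and has a holomorphic square root there. Inverting
it, we obtain $\eta>0$ and a uniformly bounded holomorphic function $\Xi(s,u)$ on
$\{|s|<2\eta\}\times\Omega''$, univalent in $s$, such that
$$
\phi(\Xi(s,u),u)-\phi(w(u),u)=s^2/2\,,\qquad \Xi(0,u)=w(u)\,,\quad\Xi_s(0,0)=1\,.
$$
We take $\eta$ small and independent of $n$, so that $\Xi-ua_k$ stays away from
zero. Define
\begin{align*}
\wh P_k^+(u)&=\frac{M!\,e^M}{2\pi\mathrm i\,M^M}\int_{-\mathrm i\eta}^{\mathrm i\eta}
e^{Ms^2/2}\,\frac{\Xi_s(s,u)\,ds}{\Xi(s,u)-ua_k}\,,\\
\wh P_k^-(u)&=\frac{M^Me^{-M}}{(M-1)!}\int_{-\eta}^{\eta}
e^{-Ms^2/2}\,\frac{\Xi_s(s,u)\,ds}{\Xi(s,u)-ua_k}\,.
\end{align*}
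The prefactors are $O(\sqrt M)$ by Stirling's formula. These functions are
therefore holomorphic and uniformly bounded on all of $\Omega''$.

\begin{lemma}\label{local}
We have $e^{\mp MH}P_k^\pm\sim\wh P_k^\pm$, uniformly in $k$.
\end{lemma}

\begin{proof}
With $\phi_0(w)=w-\log w$, we have
\begin{align*}
d_i^+&=\frac{M!}{2\pi\mathrm i\,M^M}\oint e^{M\phi_0(w)}\,\frac{dw}{w^{i+1}}\,,\\
d_j^-&=\frac{M^M}{(M-1)!}\int_0^\infty e^{-M\phi_0(w)}\,\frac{dw}{w^{j+1}}\,.
\end{align*}
For $i,j\le N$, we may restrict these integrals to the arcs
$$
\gamma^+=\Xi([-\mathrm i\eta,\mathrm i\eta],0)\,,\qquad\gamma^-=\Xi([-\eta,\eta],0)
$$
at the cost of $O(e^{-\delta M})$. For the first integral, close up $\gamma^+$ by
an arc of a circle centered at $0$; on this arc $\Re\phi_0\le1-\eta^2/2$ and
$|w|\ge1/2$. For the second, note that $\phi_0\ge1+\eta^2/2$ off $\gamma^-$ and
that $w^{-1}\le e^{\phi_0(w)}$.

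The coefficients which multiply $d^\pm$ in the definition of $P_k^\pm$ are
$M^{O(N)}$ in degrees at most $N$. Summing the series under the integral sign for
small $u$, we obtain
\begin{align*}
P_k^+(u)&\sim\frac{M!}{2\pi\mathrm i\,M^M}\int_{\gamma^+}\frac{e^{M\phi(w,u)}\,dw}{w-ua_k}\,,\\
P_k^-(u)&\sim\frac{M^M}{(M-1)!}\int_{\gamma^-}\frac{e^{-M\phi(w,u)}\,dw}{w-ua_k}\,.
\end{align*}
Multiply by $e^{\mp MH(u)}$ and substitute $w=\Xi(s,u)$. The results are the
integrals defining $\wh P_k^\pm$, with the endpoints moved by $O(|u|)$. Near the
endpoints $|e^{\pm Ms^2/2}|\le e^{-M\eta^2/4}$. So the discrepancy is
$O(e^{-\delta M})$ on a fixed small disc, and the Cauchy estimate finishes the
proof.
\end{proof}

Put $b(u,v)=\frac1M\sum_k\wh P_k^+(u)\,\wh P_k^-(v)$. Lemmas \ref{sep} and
\ref{local} give $1+(u-v)A\sim b$. Hence the function
$$
\wh A(u,v)=\frac{b(u,v)-b(v,v)}{u-v}
$$
has all the properties stated in Proposition \ref{key}.

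\subsection{Bounds for the $\tau$-function}

Let $\wh\tau$ be the $\tau$-function whose hook coefficients are given by $\wh A$.
They satisfy $|\wh\tau_{(i|j)}|\le C_0^{i+j+1}$ for a constant $C_0$.

\begin{lemma}\label{taub}
The following hold uniformly for large $n$.
\begin{enumerate}
\item[\rm(a)] Substitute for each $p_j$ a homogeneous polynomial of degree $j$ in
$(u,v)$, bounded by $C^j$ on the unit polydisc. Then $\tau\approx\wh\tau$.
\item[\rm(b)] For fixed $k$, the series $\wh\tau\big(\sum_{i=1}^k[u_i]-[v_i]\big)$
extends to a holomorphic function on $(\Omega')^{2k}$, bounded on compact subsets.
\item[\rm(c)] Fix $C$. If $\e$ is small enough, the Schur series of $\wh\tau$
converges uniformly and is bounded on the set $|p_j|\le C(C\e)^{j-1}$, $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\varkappa|\le N$, formula \eqref{giam} and Proposition \ref{key} give
$|\tau_\varkappa-\wh\tau_\varkappa|\le N^{O(N)}e^{-\delta M}$. There are at most
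$2^N$ such partitions. The expansion in power sums shows that
$|s_\varkappa|\le N!\,C^N$ on the unit polydisc.

(b) By \eqref{fay}, the series equals
$$
\det\left[\frac1{u_i-v_j}+\wh A(u_i,v_j)\right]\Big/\det\left[\frac1{u_i-v_j}\right]\,.
$$
Multiply both determinants by $\prod_{i,j}(u_i-v_j)$. The denominator becomes
$\pm\Delta(u)\Delta(v)$. The numerator becomes a bounded holomorphic function,
antisymmetric in $u$ and in $v$. So the quotient is holomorphic, and it is bounded
on compact subsets by the Cauchy estimate.

(c) For fixed $R$ and small $\e$, the function
$$
\exp\Big(\sum_j p_j\,\frac{x^j-y^j}j\Big)=1+(x-y)\sum s_{(i|j)}\,x^i(-y)^j
$$
is bounded for $|x|,|y|\le2R$. Taking $R=4C_0$, we get
$|s_{(i|j)}|\le C_1(4C_0)^{-i-j}$. If $\varkappa$ has $k$ diagonal hooks, then
\eqref{giam} and Giambelli's formula give
$$
|\wh\tau_\varkappa\,s_\varkappa|\le (k!)^2\,C_2^k\,4^{-|\varkappa|}\,.
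$$
This is summable because $k\le|\varkappa|^{1/2}$.
\end{proof}

\section{Proof of the main results}

\subsection{}

We prove Theorem \ref{t1} first. Write $\pi\theta$ for the spectrum of
$d\pi(\operatorname{diag}\theta)$, and put
$$
f(x)=\log\frac{\sinh(\hbar x/2)}{\hbar x/2}\,,\qquad
J(\theta)=\exp\sum_{i<j}f(\theta_i-\theta_j)\,.
$$
Thus $q=1/x+f'$, and $f=0$ in the classical model. In both models,
\begin{equation}\label{gen}
\E{\cB_c(M\theta)}=\cB_a(M\,\pi\theta)\,\frac{J(\theta)}{J(\pi\theta)}\,.
\end{equation}
In the classical model, both sides equal
$\E{\exp(M\tr X^\pi\operatorname{diag}\theta)}$, since the law of $X^\pi$ is
conjugation invariant. In the quantum model, the formulas of Weyl and
Harish-Chandra show that the normalized character of $V_\nu$ at $e^{\hbar\theta}$
is $\cB_c(M\theta)/J(\theta)$, and similarly for $V_\lambda$. Then \eqref{gen} is
the branching rule for normalized characters.

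Adding a constant $t$ to all $a_k$ and the constant $t\sum lm_l$ to all $c_\ell$
preserves \eqref{gen} and \eqref{main}. We may therefore assume that $\mu$ has
mean zero, so that $H-f$ vanishes to second order at $0$. This requires shifting
and slightly enlarging $[\alpha,\beta]$, which preserves the strict inequality
\eqref{reg}.

\subsection{}

We now lift the factors in \eqref{gen}. Since $f$ is even and $f(0)=0$, the series
$f(x-y)-f(x)-f(y)$ is divisible by $xy$. So $\log J$ in $k$ variables has the lift
$kf(\xi)+Q(\xi)$, where
$$
Q=\sum_{i,j\ge1}Q_{ij}\,p_ip_j\,,\qquad|Q_{ij}|\le C^{i+j}\,,
$$
does not depend on $k$. On an alphabet with $\sum k_\nu=0$, we have
\begin{equation}\label{Qxi}
Q\Big(\sum k_\nu[w_\nu]\Big)=\frac12\sum_{\nu,\nu'}k_\nu k_{\nu'}\,f(w_\nu-w_{\nu'})\,.
\end{equation}

To lift the map $\theta\mapsto\pi\theta$, write the character of $\pi$ as a
polynomial $\chi$ in $\tr g,\dots,\tr g^d$. Taking $g=e^{y\theta}$ gives
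\begin{equation}\label{pleth}
M+\sum_{j\ge1}\frac{y^j}{j!}\,p_j(\pi\theta)=\chi(n+b_1,\dots,n+b_d)\,,\qquad
b_l=\sum_{j\ge1}\frac{(ly)^j}{j!}\,p_j(\theta)\,.
\end{equation}
This expresses $p_j(\pi\theta)$ as a homogeneous polynomial of degree $j$ in the
power sums. On the alphabet $\xi=\sum_{i=1}^m[u_i]-[v_i]$, we have
$b_l=\sum_i(e^{lyu_i}-e^{lyv_i})$. Then \eqref{pleth} minus $M$ is a linear
combination of exponentials $e^{yw}$. Replacing each $e^{yw}$ by $[w]$ defines an
alphabet $\pi\xi$, which vanishes for $u=v$.

\begin{lemma}\label{alph}
We have
$$
\pi\xi=\sum_l m_l\,(l\circ\xi)+\omega\,,
$$
where the letters of $\omega$ belong to a fixed finite set of linear forms in
$(u,v)$ and its coefficients are $O(I/n)$.
\end{lemma}

\begin{proof}
Everything is additive in $\pi$, so let $\pi$ be irreducible of degree $k\ge1$.
Then $I\ge\dim\pi/n\ge\delta n^{k-1}$. In $\chi(n+b_1,\dots,n+b_d)$, the monomials
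of degree at least $2$ in the $b_l$ have coefficients $O(n^{k-2})=O(I/n)$. Setting
$b_l=x^l-1$ evaluates the character at $(x,1,\dots,1)$, which gives
$M+\sum m_l(x^l-1)$. Hence the coefficient of the linear monomial $b_l$ is
$m_l+O(I/n)$.
\end{proof}

Put $\e=1$ if $T_\infty<\infty$, and $\e=T^{-1/2}$ if $T_\infty=\infty$. We will
apply Proposition \ref{crit} to $y=(M\e/n)\,c$, for which
$\cB_y(n\theta)=\cB_c(M\e\theta)$. Define
\begin{align}
h_n(v)&=f(\e v)+\frac Mn\sum_l m_l\,(H-f)(l\e v)\,,\label{defh}\\
\Psi_n&=\exp\Big(M\,(H-f)(\e\circ\omega)+Q(\e\circ\xi)-Q(\e\circ\pi\xi)\Big)\,
\wh\tau(\e\circ\pi\xi)\,.\label{defPsi}
\end{align}
By \eqref{gen} and \eqref{deftau}, the lift $\Phi(u,v)$ is exactly
$e^{nh_n(\xi)}\Psi_n$ with $\wh\tau$ replaced by $\tau$. Clearly $\Psi_n(v,v)=1$.
By \eqref{defZ},
$$
z_n(v)=\frac{M\e}n\,Z(\e v)\,.
$$
Thus, with $u_*=\e v_n^*$, the rescaling in Proposition \ref{crit} is the one in
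\eqref{main}.

It remains to check, in the two cases, that $h_n$ converges, that $\Psi_n$ is
bounded, that Lemma \ref{taub}(a) applies to $\e\circ\pi\xi$, and that (ii) holds.
The relation \eqref{hyp} then follows, because the factors multiplying
$\tau-\wh\tau$ have coefficients $n^{O(N)}$ in degrees at most $N$.

\subsection{}

Suppose $T_\infty=\infty$, so that $\e\to0$. Let $U$ be the disc of radius
$2|\sigma|^{-1/2}$ about $0$. We have
$$
(H-f)(u)=\tfrac12\big(\operatorname{Var}\mu-\hbar^2/12\big)\,u^2+O(u^3)\,,\qquad
\frac{M\e^2I}{n}=1\,.
$$
Therefore $h_n\to|\sigma|v^2/2$ uniformly on $U$, and $z=1/v+|\sigma|v$. Condition
(ii) holds for the circle $|v|=v_*=|\sigma|^{-1/2}$.

Every weight of $\pi$ has Euclidean norm at most $d$, so $nI\le d^2M$, that is,
$I\e\le d$. By Lemma \ref{alph}, on any fixed polydisc,
$$
|p_j(\e\circ\pi\xi)|\le I\,(C\e)^j\le C'(C'\e)^{j-1}\,.
$$
The same bound holds for $\e\circ\xi$. Hence both $Q$ terms in \eqref{defPsi} are
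bounded, and parts (a) and (c) of Lemma \ref{taub} apply. Finally,
$$
M\,(H-f)(\e\circ\omega)=O(M\e^2I/n)=O(1)\,.
$$
Thus $\Psi_n$ is holomorphic and bounded on $U^{2m}$.

\subsection{}

Suppose $T_\infty<\infty$. Then $M=O(n)$ and $I=O(1)$. For large $n$, this forces
$\pi$ to be a sum of $k=I$ copies of $\C^n$ and a trivial representation. Passing to
subsequences, we may assume $k$ is constant. Now $\pi\xi=k\,\xi$, $\omega=0$, and
$h_n=f+T(H-f)$.

In the coordinate $x\in\cD$ given by $v=G_\infty(x)$, formula \eqref{defF} yields
$$
z=T_\infty x-(T_\infty-1)F(x)=x+(T_\infty-1)\int\frac{\sigma(dy)}{x-y}\,.
$$
This function is strictly convex on $(\beta,\infty)$. By \eqref{reg}, it has a
unique critical point $x_*$ there. So $v_*=G_\infty(x_*)$ is the smallest positive
critical point of $z(v)$, and $z''(v_*)>0$.

Let $\gamma$ be the image under $G_\infty$ of the circle with diameter
$[\alpha-1,x_*]$. It is an analytic Jordan curve around $0$, symmetric about the
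real axis, and it lies in $\Omega$ with its interior. For $y\in[\alpha,\beta]$, the
set
$$
\left\{x:\ \Re\frac1{x-y}>\frac1{x_*-y}\right\}
$$
is the open disc with diameter $[y,x_*]$, which lies inside our circle. On the
circle we therefore have
$$
\Re z\le z(v_*)-(x_*-\Re x)\,,
$$
which proves (ii).

Choose domains $U\Subset\Omega'\Subset\Omega$ containing $\gamma$ and its interior.
The function $f$ is holomorphic in the strip $|\Im\hbar x|<2\pi$. By \eqref{strip},
for large $n$ the points of $U$ and their differences stay in a compact part of this
strip, uniformly away from its boundary. Hence $h_n$ converges uniformly on $U$, and
the $Q$ terms are holomorphic and bounded on $U^{2m}$ by \eqref{Qxi}. Parts (a) and
(b) of Lemma \ref{taub} apply to $k\,\xi$, which consists of $km$ pairs of letters.
Thus $\Psi_n$ is holomorphic and bounded on $U^{2m}$.

In both cases $z'<0$ on $(0,v_*)$ and $v^2z_n'\to v^2z'$ uniformly near $[0,v_*]$.
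So $\e v_n^*$ is the smallest positive critical point of $Z$ for large $n$. Theorem
\ref{t1} is proved.

\subsection{}

For Theorem \ref{t2}, we have $M=n^r$ and $I=m_1=n^{r-1}$, so $T_\infty=\infty$.
The identity \eqref{gen} holds, with the same proof, with
$\prod_\kappa\cB_{c^\kappa}(M\theta^\kappa)$ inside the expectation and
$\prod_\kappa J(\theta^\kappa)$ in the numerator. The right-hand side of
\eqref{pleth} becomes $\prod_\kappa(n+b_1^\kappa)$. On the alphabets \eqref{xi}, this
gives
$$
\pi\xi=I\sum_\kappa\xi^\kappa+\omega\,,
$$
where $\omega$ has coefficients $O(n^{r-2})=O(I/n)$, as in Lemma \ref{alph}. We
keep $h_n$ from \eqref{defh} and replace $Q(\e\circ\xi)$ in \eqref{defPsi} by
$\sum_\kappa Q(\e\circ\xi^\kappa)$. The estimates for $T_\infty=\infty$ apply
unchanged, and Proposition \ref{crit} with $r$ colors gives the theorem.

\subsection{Examples and remarks}

\subsubsection{}

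Let $X$ have eigenvalues $\pm1$ with equal multiplicities. Then $F(x)=x-1/x$ and
$\sigma=\delta_0$, so \eqref{reg} reads $T_\infty>2$. For the partial trace over
$\C^k$, with any $k=k(n)\ge2$, Theorem \ref{t1} says that
$$
n^{2/3}\,\frac{k^{7/3}(k^2-1)^{1/6}}{(k^2-2)^{4/3}}
\left(c_\ell-\frac{2\sqrt{k^2-1}}k\right)\to\af_\ell\,.
$$
When a single qubit is traced out, this is
$2\cdot3^{1/6}\,n^{2/3}\,(c_\ell-\sqrt3)\to\af_\ell$.

\subsubsection{}

The threshold in \eqref{reg} cannot be lowered in general. For the $n\times n$ corner
of the same matrix $X$ we have $T=M/n$. If $T<2$, this corner has the eigenvalue $1$
with multiplicity at least $n-M/2$, and its top eigenvalues do not fluctuate.

\subsubsection{}

Condition \eqref{reg} holds whenever $(T_\infty-1)\,|\sigma|>(\beta-\alpha)^2$. If
$\pi$ has a constituent of degree at least $2$, as for bosons and fermions, then
$T_\infty=\infty$ and it is enough that $\sigma\ne0$.

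The integral in \eqref{reg} equals $F'(\beta+0)-1$. Suppose that $\hbar_\infty=0$ and
that near $\beta$ the measure $\mu_\infty$ has a density comparable to $(\beta-y)^s$,
with $-1<s\le1$. Then $F'=-G_\infty'/G_\infty^2$ tends to infinity at $\beta$, and
Theorem \ref{t1} applies for every $T_\infty>1$.

\begin{thebibliography}{99}

\bibitem{ASV}
M.~Adler, T.~Shiota, and P.~van Moerbeke,
\emph{Random matrices, Virasoro algebras, and noncommutative KP},
Duke Math.\ J.\ \textbf{94} (1998).

\bibitem{A}
A.~Ahn, \emph{Airy point process via supersymmetric lifts}, arXiv:2009.06839.

\bibitem{ANV}
O.~Arizmendi, I.~Nechita, and C.~Vargas,
\emph{On the asymptotic distribution of block-modified random matrices},
J.\ Math.\ Phys.\ \textbf{57} (2016).

\bibitem{BC}
A.~Borodin and I.~Corwin, \emph{Macdonald processes},
Probab.\ Theory Related Fields \textbf{158} (2014).

\bibitem{BG}
A.~Bufetov and V.~Gorin,
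\emph{Representations of classical Lie groups and quantized free convolution},
Geom.\ Funct.\ Anal.\ \textbf{25} (2015).

\bibitem{CDKW}
M.~Christandl, B.~Doran, S.~Kousidis, and M.~Walter,
\emph{Eigenvalue distributions of reduced density matrices},
Comm.\ Math.\ Phys.\ \textbf{332} (2014).

\bibitem{CM}
B.~Collins and C.~McSwiggen,
\emph{Projections of orbital measures and quantum marginal problems},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{376} (2023).

\bibitem{DM}
E.~Duse and A.~Metcalfe,
\emph{Universal edge fluctuations of discrete interlaced particle systems},
Ann.\ Math.\ Blaise Pascal \textbf{25} (2018).

\bibitem{GP}
V.~Gorin and G.~Panova,
\emph{Asymptotics of symmetric polynomials with applications to statistical
mechanics and representation theory}, Ann.\ Probab.\ \textbf{43} (2015).

\bibitem{GM}
A.~Guionnet and M.~Ma\"{\i}da,
\emph{A Fourier view on the $R$-transform and related asymptotics of spherical
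integrals}, J.\ Funct.\ Anal.\ \textbf{222} (2005).

\bibitem{H}
G.~Heckman,
\emph{Projections of orbits and asymptotic behavior of multiplicities for compact
connected Lie groups}, Invent.\ Math.\ \textbf{67} (1982).

\bibitem{JP}
H.~C.~Ji and J.~Park, \emph{Tracy--Widom limit for free sum of random matrices},
arXiv:2110.05147.

\bibitem{Kl}
A.~Klyachko,
\emph{Quantum marginal problem and representations of the symmetric group},
arXiv:quant-ph/0409113.

\bibitem{M}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{MM}
E.~Meckes and M.~Meckes,
\emph{Random matrices with prescribed eigenvalues and expectation values for random
quantum states}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{373} (2020).

\bibitem{NMV}
C.~Nadal, S.~N.~Majumdar, and M.~Vergassola,
\emph{Statistical distribution of quantum entanglement for a random bipartite state},
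arXiv:1006.4091.

\bibitem{rp}
A.~Okounkov, \emph{Random matrices and random permutations},
Internat.\ Math.\ Res.\ Notices (2000), no.~20.

\bibitem{O}
A.~Okounkov,
\emph{Generating functions for intersection numbers on moduli spaces of curves},
Internat.\ Math.\ Res.\ Notices (2002), no.~18.

\bibitem{P}
L.~Petrov,
\emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes},
Probab.\ Theory Related Fields \textbf{160} (2014).

\end{thebibliography}

\end{document}
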